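\documentclass[aps,pra,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\<{\langle}\def\>{\rangle}
\def\d{\mathrm{d}}
\begin{document}
\title{On the observables of a bosonic field that can be measured by
preamplified heterodyning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which observables $W$ of a bosonic mode can be measured sharply
by amplifying them ideally, $W\to gW$, heterodyning the field, and evaluating
a function $f$ of the outcome $\alpha$. D'Ariano, Sacchi and Yuen proved that
this scheme works at infinite gain for the quadratures and the photon number,
and gave $K=i(a^{\dag2}-a^2)/2$ as a counterexample. We show that it works for
\emph{every} amplifiable observable with purely continuous spectrum, once the
phases left free by the condition $W\to gW$ are suitably chosen. The
amplifiers preserve coherence, and one function $f$ serves for all gains and
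all quantum efficiencies. For arbitrary spectrum we give a necessary and
sufficient condition for the existence of a scheme, which involves only the
normalizable eigenvectors of $W$. Every amplifiable quadratic observable is
measured with $f$ equal to its classical expression. In particular, $K$ is
measured with $f=\mathrm{Im}\,\alpha^2$. For this function we find the
asymptotically least added noise over all ideal amplifiers,
$(2-\eta)\<|K|\>/(\eta g)$ at quantum efficiency $\eta$, and a unitary
amplifier that attains it. The scheme is nevertheless not universal: we exhibit
a quartic polynomial with the spectrum of the photon number for which all ideal
amplifiers and all functions fail. No essentially self-adjoint polynomial of
lower degree is a counterexample.
\end{abstract}
\maketitle

\section{Introduction}

Quantum theory assigns a sharp measurement to every self-adjoint operator, but
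it does not say which apparatus performs it. For one mode of radiation the
heterodyne detector is a natural candidate for a universal apparatus. It
returns a point $\alpha$ of the phase space, on which any classical observable
$f(\alpha)$ can be evaluated. The result, however, is blurred by vacuum noise.
Building on Yuen's use of preamplification against detector noise \cite{yuen},
D'Ariano, Sacchi and Yuen \cite{dsy} proposed to remove the blur by first
amplifying the observable of interest, $W\to gW$, and then reading $f(\alpha)/g$.
They gave a moment condition for testing a given amplifier and a given function,
and proved that the sharp measurement is reached as $g\to\infty$ for the
quadratures and for the photon number. They then posed the inverse problem,
which asks for which $W$ a suitable function exists. From the analysis of one
amplifier of the squeezing generator $K=i(a^{\dag2}-a^2)/2$ they concluded that
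no polynomial function measures $K$.

Later work has dealt with the same few observables, or with other schemes.
Preamplified photodetection, homodyning and heterodyning are analyzed in
Refs.~\cite{dds,pve}. Protocols that use an imperfect detector many times are
given in Refs.~\cite{dds,ls}. The closest general result is due to Epstein,
Whaley and Combes \cite{ewc}, who measure any normal operator with a noisy
linear detector. Their device does not perform $W\to gW$. It writes the
observable on a second mode through a von Neumann coupling, and its single-mode
version covers the functions of one quadrature. Recently, te Riele and Propp
\cite{trp} combined a linear amplifier with unitaries that commute with the
photon number, for the purpose of amplifying cat states. To our knowledge, the
inverse problem of Ref.~\cite{dsy} has remained open.

Here we solve it. The starting point is that the condition $W\to gW$ does not
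determine the amplifier, which can always be followed by a unitary function of
$W$. This factor leaves the statistics of $W$ unchanged, but it changes what the
heterodyne detector sees. We use it to measure every amplifiable observable with
purely continuous spectrum, and to reduce the general problem to a condition on
the eigenvectors. We also find that $K$ is not a counterexample: an ordinary
squeezer placed after the amplifier of Ref.~\cite{dsy} makes the function
$\mathrm{Im}\,\alpha^2$ work. The true obstruction lies in the point spectrum.
It occurs for the photon number conjugated by a cubic phase gate, where we
exclude all ideal amplifiers and all measurable functions at once.

Section \ref{s:het} collects the facts on heterodyne detection that we need.
Section \ref{s:amp} defines the amplifiers and the measurement scheme. The
result for continuous spectrum and the general criterion are proved in
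Section \ref{s:main}. Section \ref{s:ex} gives explicit schemes for $K$, with
optimal noise, and for the other quadratic observables. The quartic
counterexample is in Section \ref{s:counter}, and Section \ref{s:concl} contains
a summary and the remaining questions. Two technical proofs are left to the
Appendices.

\section{Heterodyne detection}\label{s:het}

We write $q=(a^\dag+a)/\sqrt2$, $p=i(a^\dag-a)/\sqrt2$, $N=a^\dag a$ and
$\alpha=(x+iy)/\sqrt2$. At unit quantum efficiency and at efficiency
$0<\eta<1$, the heterodyne detector has the positive operator-valued measures
(POVMs)
\begin{equation}
H_1(A)=\int_A\frac{\d^2\alpha}{\pi}\,|\alpha\>\<\alpha|\;,\qquad
H_\eta(A)=\int\frac{\d^2\beta}{\pi\sigma^2}\,e^{-|\beta|^2/\sigma^2}\,
H_1(A-\beta)\;,\label{het}
\end{equation}
where $A\subset\mathbb C$ and $\sigma^2=(1-\eta)/\eta$ \cite{dsy}. If $A$ is
bounded, $H_1(A)$ has finite trace and is therefore compact. We denote by
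$Q_\varphi(x,y)$ the probability density of the outcome in the state $\varphi$.

Equivalently, the detector measures sharply the two commuting operators
\begin{equation}
\hat x=q+\xi\;,\qquad \hat y=p+\zeta\;.\label{dil}
\end{equation}
Here $\xi$ and $\zeta$ are real linear combinations of quadratures of the
image-band and loss modes. These modes are in the vacuum $\Omega$, in which
\begin{equation}
\<\xi^2\>=\<\zeta^2\>=s\equiv\frac{2-\eta}{2\eta}\;,\qquad
\<\xi\zeta\>=-\<\zeta\xi\>=-\frac i2\;.\label{cov}
\end{equation}

For a POVM $M$ and a bounded function $h$ we put $M[h]=\int h\,\d M$. Since $M$
is the compression of a projection-valued measure, one has
\begin{equation}
\|M[h]\psi\|^2\le\<\psi|M[|h|^2]|\psi\>\;.\label{schwarz}
\end{equation}

Finally, let $P(x,y)$ be a real polynomial of degree at most two, with partial
derivatives $P_x,P_y$ and quadratic part $P_2$. With symmetric ordering
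understood, Eq.~(\ref{dil}) gives
\begin{equation}
[P(\hat x,\hat y)-P(q,p)]\,\varphi\otimes\Omega=
P_x(q,p)\varphi\otimes\xi\Omega+P_y(q,p)\varphi\otimes\zeta\Omega+
\varphi\otimes P_2(\xi,\zeta)\Omega\;.\label{taylor}
\end{equation}
This holds for every $\varphi$ in the sense of distributions. Hermitian
quadratic polynomials are essentially self-adjoint on the Schwartz space, so a
vector lies in their domain exactly when its distributional image is square
integrable.

\section{Ideal amplifiers and their phase freedom}\label{s:amp}

Let $W$ be self-adjoint, with spectral measure $E$. An \emph{ideal amplifier} of
$W$ with gain $g\ge1$ is a channel, that is, a normal unital completely positive
map $\mathcal A_g$, such that
\begin{equation}
\mathcal A_g(E(gB))=E(B)\label{amp}
\end{equation}
for every Borel set $B\subset\mathbb R$. It is \emph{coherence preserving} if
$\mathcal A_g(\cdot)=V_g^\dag\cdot V_g$ for an isometry $V_g$ of the mode. In
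this case Eq.~(\ref{amp}) shows that $V_g$ maps the range of $E(B)$ into that of
$E(gB)$, and likewise for the complement $B^c$. Hence
\begin{equation}
E(gB)V_g=V_gE(B)\;.\label{inter}
\end{equation}

We call $W$ \emph{amplifiable} if such isometries exist for all $g$ in an
unbounded set $G$. Limits $g\to\infty$ are taken in $G$. This covers the four
cases of Ref.~\cite{dsy}. For spectrum $\mathbb R$ or $\mathbb R^+$, with
Dirac-normalized eigenvectors, one has the unitary $V_g|w\>=g^{1/2}|gw\>$. For
spectrum $\mathbb N$ or $\mathbb Z$ one has $V_g|n\>=|gn\>$ with integer $g$.

For any real Borel function $\theta_g$, the operator
\begin{equation}
U_g=e^{i\theta_g(W)}V_g\label{phase}
\end{equation}
is again a coherence-preserving ideal amplifier, and it is unitary if $V_g$ is.
There is no reason to prefer $\theta_g=0$, because the phases of the
eigenvectors used to define $V_g$ are arbitrary. Indeed, replacing $|w\>$ by
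$e^{i\theta(w)}|w\>$ turns $V_g$ into $e^{i\theta(W)}V_ge^{-i\theta(W)}$.

A \emph{scheme} consists of ideal amplifiers $\mathcal A_g$ and real Borel
functions $f_g$ on the phase space. Its outcome $u=f_g(\alpha)/g$ has the POVM
$M_g$ given by
\begin{equation}
M_g[h]=\mathcal A_g\big(H_\eta[h(f_g/g)]\big)\;.\label{scheme}
\end{equation}
We say that the scheme \emph{measures} $W$ if
\begin{equation}
\lim_{g\to\infty}\<\psi|M_g[h]|\psi\>=\<\psi|h(W)|\psi\>\label{limit}
\end{equation}
for all vectors $\psi$ and all bounded continuous $h$. This is the limit
required in Ref.~\cite{dsy}, written as weak convergence of probability
distributions, as in Ref.~\cite{kl}. It suffices to check it for bounded
Lipschitz $h$ and for a dense set of vectors. A fixed factor $e^{-i\theta(W)}$
at the input does not affect its validity.

We allow general channels and gain-dependent functions in order to make the
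impossibility results as strong as possible. The schemes constructed in
Sections \ref{s:cont} and \ref{s:ex} obey the stricter rules of
Ref.~\cite{dsy}: the amplifiers preserve coherence, and $f_g=f$ does not depend
on $g$.

\section{Observables that can be measured by preamplified heterodyning}
\label{s:main}

\subsection{Continuous spectrum}\label{s:cont}

Our first result is the following.

\emph{Let $W$ be amplifiable and have no eigenvalues, and let
$\epsilon:G\to(0,1]$ be arbitrary. Then there are a smooth function $f$ of
$|\alpha|$ and amplifiers of the form (\ref{phase}) such that
\begin{equation}
\|(M_g[h]-h(W))\psi\|\le\epsilon(g)\label{main}
\end{equation}
for all $g\in G$, all efficiencies $\eta\ge\epsilon(g)$, all unit vectors with
$\<\psi|N|\psi\>\le1/\epsilon(g)$, and all $h$ with $|h|\le1$ and
$|h(u)-h(u')|\le|u-u'|$.}

If we choose $\epsilon(g)\to0$, we obtain one scheme that measures $W$ at every
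quantum efficiency, with any prescribed speed of convergence.

The idea of the proof is that the evolution generated by $W$ carries every state
out of any bounded region of the phase space. A piecewise linear phase
$\theta_g$ runs this evolution for a different time on each small spectral
interval. We choose the times so that different intervals end up in different
annuli.

Let $E_c$ be the projector on the orthogonal complement of the eigenvectors of
$W$. At present $E_c=1$, but we keep it for later use. We need the RAGE theorem
\cite{rs3}: if $T$ is compact and $\varphi=E_c\varphi$, then the average of
$\|Te^{i\tau W}\varphi\|^2$ over $|\tau|\le\tau_0$ tends to zero as
$\tau_0\to\infty$. It has the following consequence.

\emph{Let $F=E_cF$ have finite rank and norm at most one, and let $R,\delta>0$
and $0<\eta_0\le1$. Then there are a time $\tau$ and an annulus
$A=\{R\le|\alpha|\le R'\}$ such that}
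\begin{equation}
\|H_\eta(A^c)^{1/2}e^{i\tau W}F\|\le\delta\;,\qquad \eta_0\le\eta\le1\;.
\label{escape}
\end{equation}

To see this, choose $\rho$ so that the Gaussian variable in Eq.~(\ref{het}) has
$|\beta|>\rho$ with probability at most $\delta^2/3$ for all $\eta\ge\eta_0$.
Then
\begin{equation}
H_\eta(A^c)\le\frac{\delta^2}{3}+H_1(|\alpha|\le R+\rho)+
H_1(|\alpha|\ge R'-\rho)\;.
\end{equation}
Multiply on the right by $e^{i\tau W}F$ and on the left by its adjoint. The
second term is compact and $F$ has finite rank, so by the RAGE theorem its
contribution has norm at most $\delta^2/3$ for some $\tau$. With this $\tau$
fixed, the third term contributes at most $\delta^2/3$ for large $R'$, because
it tends strongly to zero. This proves Eq.~(\ref{escape}).

We now construct the scheme. Let $l(g)$ be the least integer not smaller than
$1/\epsilon(g)$. For each positive integer $l$ put $\delta=1/(10l)$, and let
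$\Pi$ project on the number states with fewer than $l/\delta^2$ photons. A unit
vector with $\<N\>\le l$ satisfies $\|(1-\Pi)\psi\|\le\delta$. Since $\Pi$ has
finite rank, there are disjoint intervals $I_1,\dots,I_m$ of length at most
$\delta$ with
\begin{equation}
\Big\|\Big(1-\sum_jE(I_j)\Big)E_c\Pi\Big\|\le\delta\;.\label{cut}
\end{equation}
Pick points $w_j\in I_j$. All these data depend only on $l$. For the gains with
$l(g)=l$ define
\begin{equation}
F_j(g)=V_gE(I_j)E_c\Pi\;.
\end{equation}
By Eq.~(\ref{inter}), $V_g$ only dilates the spectral distribution of a vector.
It creates no atoms, so $F_j(g)=E_cF_j(g)$.

There may be uncountably many gains, whereas only countably many annuli are
available. However, the operators $F_j(g)$ are supported on a fixed
finite-dimensional space, so the points $(\log g,F_1(g),\dots,F_m(g))$ lie in a
separable normed space. We can therefore divide the gains with $l(g)=l$ into
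countably many classes, such that two gains $g,g'$ of one class satisfy
\begin{equation}
|g'/g-1|\,|w_j|\le\delta\;,\qquad\|F_j(g)-F_j(g')\|\le\delta/m\;,
\qquad j=1,\dots,m\;.\label{class}
\end{equation}

Choose a representative $g'$ in each class, and arrange all pairs (class, $j$),
for all $l$, in one sequence. For each pair in turn apply Eq.~(\ref{escape}) to
$F_j(g')$, with tolerance $\delta/m$, with $\eta_0=1/l$, and with $R$ larger by
one than the outer radius of the preceding annulus. The first annulus can start
at any positive radius. Call $\tau_j$ and $A_j$ the resulting time and annulus,
the class being understood, and set
\begin{equation}
f=g'w_j\quad\hbox{on }A_j\;,\qquad
\theta_g(w)=\tau_jw\quad\hbox{for }w\in gI_j
\end{equation}
for every $g$ in the class. Put $\theta_g=0$ elsewhere, and extend $f$ as a
smooth radial function across the gaps between the annuli.

It remains to estimate the error. Take $g,\eta,\psi,h$ as in the statement, and
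let $\psi_j=E(I_j)E_c\Pi\psi$. By Eq.~(\ref{inter}),
$U_g\psi_j=e^{i\tau_jW}F_j(g)\psi$. Equations (\ref{escape}) and (\ref{class})
then give $\|H_\eta(A_j^c)^{1/2}U_g\psi_j\|\le2\delta/m$. Put
$c_j=h(g'w_j/g)$. The function $h(f/g)-c_j$ vanishes on $A_j$ and has modulus at
most $2$, so Eq.~(\ref{schwarz}) yields
\begin{equation}
\|(M_g[h]-c_j)\psi_j\|\le\|H_\eta[h(f/g)-c_j]\,U_g\psi_j\|\le4\delta/m\;.
\label{piece}
\end{equation}
On $I_j$ we have $|c_j-h(w)|\le2\delta$, and hence
$\|\sum_j(c_j-h(W))\psi_j\|\le2\delta$. Finally,
$\|E_c\psi-\sum_j\psi_j\|\le2\delta$ by Eq.~(\ref{cut}) and the choice of $\Pi$,
while $\|M_g[h]-h(W)\|\le2$. Adding the three contributions, we find
\begin{equation}
\|(M_g[h]-h(W))E_c\psi\|\le4\delta+2\delta+4\delta=\frac1l\le\epsilon(g)\;.
\label{mainc}
\end{equation}
For $E_c=1$ this is Eq.~(\ref{main}), and the proof is complete.

For the continuous spectra considered in Ref.~\cite{dsy}, and if no speed is
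prescribed, the phase can also be taken independent of $g$. Let $W$ be
multiplication by $w$ on functions over $\mathbb R$ or $\mathbb R^+$ with
finitely many components, and let $(V_g\psi)(w)=g^{-1/2}\psi(w/g)$. For integer
$k$, let $F_k$ project on the functions that are constant on $[k,k+1)$ and
vanish elsewhere. Apply Eq.~(\ref{escape}) to each $F_k$ with
$\delta=\eta_0=2^{-|k|}$ and with disjoint annuli $A_k$. Set $f=k$ on $A_k$ and
$\theta(w)=\tau_kw$ on $[k,k+1)$. Take a continuous unit vector $\psi$ with
compact support not containing $0$. Then $V_g\psi-\sum_kF_kV_g\psi\to0$, and only
indices with $|k|$ of order $g$ contribute. Arguing as in Eq.~(\ref{piece}), for
large $g$ the error on the sum is at most $1/g$ plus the sum of $2^{1-|k|}$ over
these indices, which tends to zero. Thus one choice of phases for the
eigenvectors $|w\>$ makes the amplifiers $|w\>\to g^{1/2}|gw\>$ measure $W$.

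\subsection{The general criterion}\label{s:crit}

On an eigenvector the factor $e^{i\theta_g(W)}$ is only an overall phase, and
the above mechanism is not available. Fix $\eta$, and define the overlap of two
heterodyne distributions by
\begin{equation}
\mathcal O(\varphi,\varphi')=\int\d x\,\d y\,\min(Q_\varphi,Q_{\varphi'})\;.
\end{equation}

\emph{An amplifiable observable $W$ is measured by some scheme if and only if,
for every finite set $\Lambda$ of its eigenvalues, there are unit vectors with
$W\varphi_{g,\lambda}=g\lambda\,\varphi_{g,\lambda}$ such that
\begin{equation}
\lim_{g\to\infty}\mathcal O(\varphi_{g,\lambda},\varphi_{g,\mu})=0
\qquad\hbox{for all distinct }\lambda,\mu\in\Lambda\;.\label{crit}
\end{equation}
If the eigenvalues are nondegenerate, the amplifiers can be taken of the form
(\ref{phase}).}

The condition mentions neither the amplifier nor the function. For
nondegenerate eigenvalues it involves no choice at all.

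We first prove necessity. Take disjoint open intervals $B_\lambda\ni\lambda$ for
$\lambda\in\Lambda$, and let $A_{g,\lambda}=f_g^{-1}(gB_\lambda)$. If the input
is an eigenvector with eigenvalue $\lambda$, Eq.~(\ref{limit}) implies that
$\alpha\in A_{g,\lambda}$ with a probability $1-\delta_{g,\lambda}$ that tends to
one. By Eq.~(\ref{amp}) the amplified state is a mixture of eigenvectors with
eigenvalue $g\lambda$. At least one of them, which we call
$\varphi_{g,\lambda}$, gives $A_{g,\lambda}$ probability at least
$1-\delta_{g,\lambda}$. Since the regions are disjoint,
$\mathcal O(\varphi_{g,\lambda},\varphi_{g,\mu})\le
\delta_{g,\lambda}+\delta_{g,\mu}\to0$.

For sufficiency, enumerate the eigenvalues, and let $\Lambda_k$ contain the
first $k$ of them, or all of them if there are fewer. By Eq.~(\ref{crit}) there
is a function $k(g)\to\infty$, growing slowly enough, and there are eigenvectors
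$\varphi_{g,\lambda}$ with $\lambda\in\Lambda_{k(g)}$, such that the sum $S_g$ of
all their pairwise overlaps tends to zero. Assign each point of the phase space
to the $\lambda$ whose density is largest there, resolving ties by the
enumeration. In the state $\varphi_{g,\lambda}$ the probability of a wrong
assignment is at most $S_g$. Choose a disc that has probability at least $1-1/g$
in each of these finitely many states. Inside the disc let $f_g$ be $g$ times
the assigned eigenvalue. Outside the disc define $f_g$, together with $U_g$, by
the construction of Section \ref{s:cont} for the single gain $g$, with
$\epsilon=\min(\eta,1/g)$.

If the eigenvalues are nondegenerate we use the amplifier $U_g$. It sends the
eigenvector with eigenvalue $\lambda$ to $\varphi_{g,\lambda}$, up to a phase.
In general we use the channel with Kraus operators $U_gE_c$ and
$|\varphi_{g,\lambda}\>\<e_{\lambda,i}|$. Here $\{e_{\lambda,i}\}_i$ is an
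orthonormal basis of the eigenspace, and $\varphi_{g,\lambda}=V_ge_{\lambda,1}$
for $\lambda\notin\Lambda_{k(g)}$. This channel satisfies Eq.~(\ref{amp}). In
both cases, for an eigenvector $e$ the outcome equals its eigenvalue with
probability tending to one, so $M_g[h]e\to h(W)e$ by Eq.~(\ref{schwarz}). For
bounded Lipschitz $h$, the same convergence holds on a dense subset of the range
of $E_c$ by Eq.~(\ref{mainc}). These vectors together span a dense subspace, and
Eq.~(\ref{limit}) follows.

\section{Two examples}\label{s:ex}

The function $f$ of Section \ref{s:cont} need not resemble the classical
expression of $W$. We now show that for quadratic observables the classical
expression itself works, with explicit amplifiers.

We use a test that involves only the second moment of the noise. For a
coherence-preserving scheme let $J_g\psi=U_g\psi\otimes\Omega$ and
$Z_g=f(\hat x,\hat y)/g$, so that $M_g[h]=J_g^\dag h(Z_g)J_g$. The mean square
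noise in the sense of Ref.~\cite{ozawa} is
\begin{equation}
\Delta_g=\|(Z_gJ_g-J_gW)\psi\|^2\;.\label{noise}
\end{equation}
\emph{If $\Delta_g\to0$ for every $\psi$ in a core of $W$, the scheme measures
$W$.} This follows from the usual argument for resolvent convergence. For
nonreal $z$,
\begin{equation}
J_g^\dag(Z_g-z)^{-1}J_g(W-z)\psi-\psi=
J_g^\dag(Z_g-z)^{-1}(J_gW-Z_gJ_g)\psi\longrightarrow0\;.
\end{equation}
The vectors $(W-z)\psi$ are dense, so $J_g^\dag(Z_g-z)^{-1}J_g$ tends strongly
to $(W-z)^{-1}$. In every state, therefore, the Stieltjes transform of the
outcome distribution converges to that of the distribution of $W$. This implies
Eq.~(\ref{limit}).

\subsection{Measurement of the squeezing generator}\label{s:K}

Let $W=K=(qp+pq)/2$ and $f=\mathrm{Im}\,\alpha^2=xy$. The operator $K$ is
diagonalized by the Mellin transform \cite{boll,tm}. For a wave function $\psi$
in the representation of $q$, put
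\begin{equation}
\psi_\pm(t)=e^{t/2}\psi(\pm e^t)\;,\qquad
\tilde\psi_\pm(\mu)=\int\frac{\d t}{\sqrt{2\pi}}\,e^{-i\mu t}\psi_\pm(t)\;.
\end{equation}
Then $K$ acts on $\psi_\pm$ as $-i\partial_t$, and on $\tilde\psi_\pm$ as
multiplication by $\mu$. We consider the unitary amplifiers
$\varphi=U_g\psi$ given by
\begin{equation}
\tilde\varphi_\pm(\mu)=e^{i\theta(\mu)}g^{-1/2}\,\tilde\psi_\pm(\mu/g)\;.
\label{UK}
\end{equation}
In the following statement, averages of functions of $K$ refer to the input.

\emph{For every ideal amplifier of $K$, coherence preserving or not, and every
input with finite $\<K^2\>$, the outcome $u=\mathrm{Im}\,\alpha^2/g$ satisfies
\begin{equation}
\<u^2\>-\<K^2\>\ge\frac{2-\eta}{\eta}\,\frac{\<|K|\>}{g}-\frac1{2g^2}\;.
\label{lower}
\end{equation}
The amplifiers (\ref{UK}) with
\begin{equation}
\theta(\mu)=-\frac14\int_0^\mu\d\nu\,\log(\nu^2+4)\label{theta}
\end{equation}
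measure $K$ at every efficiency, and for every Schwartz input they attain the
bound asymptotically:}
\begin{equation}
\lim_{g\to\infty}g\,\big(\<u^2\>-\<K^2\>\big)=\frac{2-\eta}{\eta}\,\<|K|\>\;.
\label{opt}
\end{equation}

We begin by computing the noise. For a unit vector $\varphi$ in the domain of
$K$, Eq.~(\ref{taylor}) reads
\begin{equation}
\hat x\hat y\,\varphi\otimes\Omega=K\varphi\otimes\Omega+
\big(p\varphi\otimes\xi\Omega+q\varphi\otimes\zeta\Omega\big)+
\varphi\otimes\tfrac12(\xi\zeta+\zeta\xi)\Omega\;.\label{xy}
\end{equation}
The three terms contain zero, one and two photons in the detector modes, so they
are orthogonal. By Eq.~(\ref{cov}), the last two have squared norms
$s\<q^2+p^2\>_\varphi-\frac12$ and $s^2+\frac14$. The partial scalar product of
Eq.~(\ref{xy}) with $\xi\Omega$ is $(sp-iq/2)\varphi$, and $sp-iq/2$ is a
multiple of a squeezed annihilation operator. Hence the vector (\ref{xy}) is
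square integrable exactly when $\varphi$ has finite mean photon number. Averaging
over the pure components of the amplified state, we obtain for any ideal
amplifier
\begin{equation}
\<u^2\>-\<K^2\>=\frac1{g^2}\Big(s\,\<2N+1\>_{\rm out}+s^2-\frac14\Big)\;,
\label{exact}
\end{equation}
where both sides may be infinite. For a coherence-preserving amplifier this
quantity equals $\Delta_g$. The noise thus depends only on the energy that the
amplifier delivers to the detector.

This energy has a lower bound. One has
$K^2+\frac14(a^2+a^{\dag2})^2=N^2+N+1$, so $K^2\le(N+1)^2$. Since the square
root is operator monotone, $|K|\le N+1$. Therefore
$\<2N+1\>_{\rm out}\ge2g\<|K|\>-1$. Inserting this in Eq.~(\ref{exact}), and
using $s^2-s-\frac14\ge-\frac12$, we get Eq.~(\ref{lower}).

To evaluate the energy for the amplifiers (\ref{UK}) we use
\begin{equation}
\|q\varphi\|^2=\sum_\pm\|e^t\varphi_\pm\|^2\;,\qquad
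\|p\varphi\|^2=\sum_\pm\|e^{-t}(\partial_t-\tfrac12)\varphi_\pm\|^2\;,
\label{qp}
\end{equation}
which hold when $\varphi$ is smooth away from the origin and continuous at it.
Let $\psi$ be a Schwartz function. Then $\psi_\pm$ and all their derivatives are
$O(e^{-|t|/2})$. It follows that $\tilde\psi_\pm$ is analytic in the strip
$|\mathrm{Im}\,\mu|\le\frac13$, and decreases there uniformly faster than any
power. The function (\ref{theta}) is analytic for $|\mathrm{Im}\,\mu|<2$, and
$e^{i\theta}$ is polynomially bounded on smaller strips. For real $\mu$,
\begin{equation}
m(\mu)\equiv|e^{i\theta(\mu+i)}|^2=|e^{i\theta(\mu-i)}|^{-2}=
\exp\Big[\frac12\int_0^1\d v\,\log|(\mu+iv)^2+4|\Big]\;.
\end{equation}
Writing $(\mu+iv)^2+4=[\mu+i(v+2)][\mu+i(v-2)]$, one finds
\begin{equation}
\sqrt{\mu^2+1}\le m(\mu)\le\sqrt{\mu^2+9}\;.\label{m}
\end{equation}

For $g\ge4$ we may shift the contour in the inverse Fourier transform of
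Eq.~(\ref{UK}) to $\mathrm{Im}\,\mu=\pm1$. This shows that $\varphi_\pm$ is
smooth and $O(e^{-|t|})$, so that $\varphi$ tends to zero at the origin. It also
shows that multiplication by $e^{\pm t}$ corresponds to the replacement
$\mu\to\mu\pm i$. With $\mu=g\nu$, Eq.~(\ref{qp}) becomes
\begin{align}
\|q\varphi\|^2&=\sum_\pm\int\d\nu\;m(g\nu)\,|\tilde\psi_\pm(\nu+i/g)|^2\;,\\
\|p\varphi\|^2&=\sum_\pm\int\d\nu\;\frac{g^2\nu^2+\frac14}{m(g\nu)}\,
|\tilde\psi_\pm(\nu-i/g)|^2\;.
\end{align}
By Eq.~(\ref{m}), both weights, divided by $g$, are at most $|\nu|+1$ and tend
to $|\nu|$. Dominated convergence gives $\<2N+1\>_{\rm out}/g\to2\<|K|\>$, and
Eq.~(\ref{opt}) follows from Eq.~(\ref{exact}). In particular $\Delta_g\to0$ on
the Schwartz space, which is a core of $K$. Hence the scheme measures $K$.

We can now locate the origin of the negative result of Ref.~\cite{dsy}. Take
$\theta(\mu)=-\mu\log\kappa$ in Eq.~(\ref{UK}), so that $e^{i\theta(K)}$ is an
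ordinary squeezer. Then $\varphi_\pm(t)=g^{1/2}\psi_\pm(g(t-\log\kappa))$, and
Eq.~(\ref{qp}) gives
\begin{equation}
\|q\varphi\|^2=\kappa^2\sum_\pm\|e^{t/g}\psi_\pm\|^2\;,\qquad
\|p\varphi\|^2=\frac1{\kappa^2}\sum_\pm
\|e^{-t/g}(g\partial_t-\tfrac12)\psi_\pm\|^2\;.\label{kappa}
\end{equation}
For Schwartz input, therefore,
\begin{equation}
\Delta_g=s\Big(\frac{\kappa^2}{g^2}+\frac{\<K^2\>}{\kappa^2}\Big)(1+o(1))+
O(g^{-2})\;.
\end{equation}
In our units the amplifier of Ref.~\cite{dsy} has $\kappa^2=2^{1-1/g}$. At
$\eta=1$ this gives $\<u^2\>\to\frac54\<K^2\>$, the value found there. That
amplifier puts all the gain into one quadrature, and produces an energy of order
$g^2$. The choice $\kappa^2=g$ shares the gain between the two quadratures and
already gives $\Delta_g=O(1/g)$. The phase (\ref{theta}) balances them
separately for each value of $K$, which yields the optimal constant.

\subsection{Measurement of a generic quadratic observable}\label{s:quad}

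\emph{Let $P$ be a real polynomial of degree one or two, and let the
symmetrically ordered operator $W=P(q,p)$ be amplifiable. Then $W$ is measured
at every efficiency with $f=P$ and coherence-preserving amplifiers.}

By Eqs.~(\ref{taylor}) and (\ref{noise}), it is enough to find amplifiers for
which $\|P_x(q,p)U_g\psi\|$ and $\|P_y(q,p)U_g\psi\|$ are $o(g)$ for Schwartz
$\psi$. After an affine canonical change of variables $(q,p)\to(q',p')$, the
observable takes one of the four forms
\begin{equation}
\omega(q'^2+p'^2)+c\;,\qquad\omega q'^2+c\;,\qquad p'+\omega q'^2\;,\qquad
\omega K'+c\;.
\end{equation}
Here $K'=(q'p'+p'q')/2$, and $\omega$ can vanish only in the third form.

In the first form $P_x$ and $P_y$ are linear combinations of $q'$ and $p'$, and
in the second they are multiples of $q'$. In both cases their squares are
bounded by a multiple of $|W-c|$. The two norms are then $O(g^{1/2})$ for any
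coherence-preserving amplifier.

In the third form $P_x$ and $P_y$ are affine functions of $q'$. The pair
$(q',W)$ is unitarily equivalent to $(q',p')$ through a phase cubic in $q'$.
Hence there is a unitary that performs $W\to gW$ and $q'\to q'/g$, and for it
the two norms stay bounded.

In the fourth form, take the amplifier of $K'$ with $\kappa^2=g$, and multiply
the output components $\varphi_\pm(t)$ by $e^{i(g-1)ct/\omega}$. The result
performs $K'\to gK'+(g-1)c/\omega$, that is, $W\to gW$. In Eq.~(\ref{kappa}) the
operator $g\partial_t$ is replaced by $g\partial_t+i(g-1)c/\omega$. Thus
$\|q'\varphi\|$ and $\|p'\varphi\|$ are $O(g^{1/2})$, which completes the proof.

\section{A counterexample}\label{s:counter}

By Section \ref{s:cont}, an amplifiable observable that cannot be measured must
have eigenvalues. For real $\gamma\ne0$ consider the quartic polynomial
\begin{equation}
W_\gamma=\tfrac12\big[q^2+(p-\gamma q^2)^2-1\big]=CNC^\dag\;,\qquad
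C=e^{i\gamma q^3/3}\;,\label{W}
\end{equation}
where $C$ is the cubic phase gate \cite{gkp}. Since $C$ preserves the Schwartz
space, $W_\gamma$ is essentially self-adjoint on it. Its spectrum is
$\mathbb N$, with nondegenerate eigenvectors $e_n=C|n\>$, and it is amplifiable
for every integer gain. We prove the following.

\emph{Fix $\gamma\ne0$ and $0<\eta\le1$. For every $\epsilon>0$ there are
constants $k_0$ and $L$ such that
\begin{equation}
\frac1k\sum_{n=1}^k\<e_n|M_g([n-d,n+d])|e_n\>\le\epsilon+L\,\frac{2d+1}{k}
\label{nogo}
\end{equation}
for all $k\ge k_0$ and $d\ge0$, for every gain, every ideal amplifier of
$W_\gamma$, and every function $f_g$.}

If some scheme measured $W_\gamma$, the left side with $d=\frac12$ would tend to
one as $g\to\infty$, for each $k$. This contradicts Eq.~(\ref{nogo}) for
$\epsilon=\frac12$ and large $k$. Hence \emph{no scheme measures $W_\gamma$}.
The bound says more: among the first $k$ levels, the probability of an error as
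small as $d=o(k)$ tends to zero, uniformly in the gain.

The reason is geometric. The classical orbit of level $\nu$ is stretched along
the parabola $y=\gamma x^2$. Its vertical thickness is of order $\sqrt\nu$, but
so is the slope of the parabola. Over most of its length its transverse
thickness is therefore comparable with the vacuum noise, however large $\nu$ is.

To turn this into a proof, put $r_\nu=\sqrt{2\nu+1}$, and for
$0<\delta<\frac14$ define
\begin{equation}
R_\nu=\big\{(x,y):\ \delta r_\nu\le|x|\le(1-\delta)r_\nu\;,\ \
|y-\gamma x^2|\le r_\nu/\delta\big\}\;.
\end{equation}
We first show that $R_\nu$ carries most of the probability in the state $e_\nu$.
The distribution of $q$ is the same as in the number state $|\nu\>$. Its odd
moments vanish, and $\<\nu|q^{2j}|\nu\>/r_\nu^{2j}\to4^{-j}\binom{2j}{j}$. These
are the moments of the arcsine law on $[-1,1]$. The outcome $x$ differs from $q$
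by Gaussian noise of fixed variance, so the distribution of $x/r_\nu$ also tends
to this law, which has no atoms. Next,
\begin{equation}
\hat y-\gamma\hat x^2=(p-\gamma q^2)-2\gamma q\xi+\zeta-\gamma\xi^2\;,
\end{equation}
and $\|(p-\gamma q^2)e_\nu\|=\|qe_\nu\|=r_\nu/\sqrt2$. Thus the second moment of
$y-\gamma x^2$ is $O(r_\nu^2)$. By Chebyshev's inequality, the event
$|y-\gamma x^2|>r_\nu/\delta$ has probability $O(\delta^2)$, uniformly in $\nu$.
We can therefore choose $\delta\le\epsilon/2$ and $\nu_0$ so that
\begin{equation}
\<e_\nu|H_\eta(R_\nu^c)|e_\nu\>\le\epsilon/2\;,\qquad\nu\ge\nu_0\;.
\label{mass}
\end{equation}

On the other hand, the probability cannot concentrate on a small part of
$R_\nu$. In Appendix \ref{a:density} we show that, for $\nu_0$ large enough,
there is a constant $c_0=c_0(\gamma,\eta,\delta)$ with
\begin{equation}
Q_{e_\nu}(x,y)\le\frac{c_0}{r_\nu^2}\qquad\hbox{for }\ \nu\ge\nu_0\;,\quad
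\delta r_\nu\le|x|\le(1-\delta)r_\nu\;,\quad y\in\mathbb R\;.\label{flat}
\end{equation}

Now let $k\ge k_0=\nu_0/\delta$. Since the spectrum is nondegenerate,
Eq.~(\ref{amp}) forces every ideal amplifier to turn the state $e_n$ into the
state $e_{gn}$. The $n$th term in Eq.~(\ref{nogo}) is then the integral of
$Q_{e_{gn}}$ over the region $A_n=\{|f_g/g-n|\le d\}$. The terms with
$n<\delta k$ sum to at most $k\epsilon/2$. For $\delta k\le n\le k$ we have
$gn\ge\nu_0$ and $\delta\rho^2\le r_{gn}^2\le\rho^2$, where $\rho=r_{gk}$. All
the corresponding regions $R_{gn}$ lie in the set
\begin{equation}
R=\{|x|\le\rho\;,\ \ |y-\gamma x^2|\le\rho/\delta\}\;,
\end{equation}
whose area is $4\rho^2/\delta$. Each point belongs to at most $2d+1$ of the
regions $A_n$. By Eqs.~(\ref{mass}) and (\ref{flat}), the remaining terms
therefore sum to at most
\begin{equation}
\frac{k\epsilon}2+\frac{c_0}{\delta\rho^2}\sum_n\mathrm{area}(A_n\cap R)
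\le\frac{k\epsilon}2+\frac{4c_0}{\delta^2}\,(2d+1)\;.
\end{equation}
The gain has cancelled, and Eq.~(\ref{nogo}) follows with $L=4c_0/\delta^2$.

The degree of this example cannot be lowered. \emph{Every nonconstant Hermitian
polynomial in $a$ and $a^\dag$ of degree at most three that is essentially
self-adjoint on the Schwartz space, and amplifiable, is measured by a
coherence-preserving scheme with a fixed function $f$.} Degrees one and two were
treated in Section \ref{s:quad}. In Appendix \ref{a:cubic} we show that an
essentially self-adjoint polynomial of degree three has no eigenvalues, so
Section \ref{s:cont} applies to it.

\section{Conclusions}\label{s:concl}

Preamplified heterodyning is universal for amplifiable observables with purely
continuous spectrum, at any quantum efficiency. For a general amplifiable
observable the only obstruction is the one expressed by Eq.~(\ref{crit}): the
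detector must be able to tell the amplified eigenvectors apart. Amplifiable
quadratic observables are measured through their classical expressions. This
includes the squeezing generator, for which we found the optimal noise. The
first essentially self-adjoint polynomial that escapes the scheme has degree
four. It is unitarily equivalent to the photon number, so for discrete spectrum
the answer cannot be read from the spectrum alone.

Some questions remain. The general construction of Section \ref{s:cont} proves
existence only. It gives no bound on the energy of the amplified field, and it
does not produce a polynomial $f$. We do not know which polynomials of higher
degree can be measured through their own classical expression. We have also not
addressed the physical realization of the nonlinear amplifiers.

\appendix
\section{On the heterodyne density of the states $e_\nu$}\label{a:density}

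We prove Eq.~(\ref{flat}), writing $r=r_\nu$. Implied constants depend only on
$\gamma$ and $\delta$. Two classical results are needed. The first is the
Plancherel--Rotach formula \cite{szego} for the wave function of a number state.
Uniformly for $|v|\le(1-\delta/2)r$,
\begin{equation}
\<v|\nu\>=\sqrt{\frac2\pi}\,(r^2-v^2)^{-1/4}\big[\cos S(v)+O(r^{-2})\big]\;,
\qquad S'(v)=\sqrt{r^2-v^2}\;.\label{PR}
\end{equation}
(Asymptotics of this kind were applied to the homodyne discrimination of number
states in Ref.~\cite{lami}.) The second is van der Corput's lemma \cite{stein}.
If $\Phi$ is real and smooth, with $|\Phi''|\ge D>0$ on an interval $I$, then
for smooth $b$
\begin{equation}
\Big|\int_I\d v\,b\,e^{i\Phi}\Big|\le\frac{8}{\sqrt D}
\Big(\sup_I|b|+\int_I\d v\,|b'|\Big)\;.\label{vdc}
\end{equation}

For $\eta=1$ the density is
\begin{equation}
Q_{e_\nu}(x,y)=\frac1{2\pi^{3/2}}\Big|\int\d v\;e^{-(v-x)^2/2}\,
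e^{i(\gamma v^3/3-yv)}\,\<v|\nu\>\Big|^2\;.\label{Qint}
\end{equation}
Let $\delta r\le|x|\le(1-\delta)r$ and $I=[x-\delta r/2,\,x+\delta r/2]$. By the
Cauchy--Schwarz inequality, the complement of $I$ contributes
$O(e^{-\delta^2r^2/8})$ to the integral. On $I$ we have
$\delta r/2\le|v|\le(1-\delta/2)r$, so Eq.~(\ref{PR}) applies, and its error term
contributes $O(r^{-5/2})$. The cosine gives two integrals of the form
(\ref{vdc}), with
\begin{equation}
b(v)=e^{-(v-x)^2/2}(r^2-v^2)^{-1/4}\;,\qquad
\Phi_\pm(v)=\frac{\gamma v^3}3-yv\pm S(v)\;.
\end{equation}
The supremum and the total variation of $b$ on $I$ are $O(r^{-1/2})$. Moreover,
for every $y$,
\begin{equation}
|\Phi_\pm''(v)|=\Big|2\gamma v\mp\frac{v}{\sqrt{r^2-v^2}}\Big|
\ge|\gamma|\delta r-O(1)\;.
\end{equation}
For large $r$ the integral in Eq.~(\ref{Qint}) is therefore $O(r^{-1})$, which
proves Eq.~(\ref{flat}) at $\eta=1$.

For $\eta<1$ the density is the convolution of Eq.~(\ref{Qint}) with a fixed
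Gaussian. For displacements of $x$ up to $\delta r/2$ we use the bound just
proved, with $\delta/2$ in place of $\delta$. Larger displacements have a
probability exponentially small in $r^2$, and the density (\ref{Qint}) never
exceeds $1/(2\pi)$. Hence Eq.~(\ref{flat}) holds for every $\eta$.

\section{On cubic polynomials}\label{a:cubic}

Let $W$ be the symmetrically ordered operator of a real polynomial $P$ of degree
three. We show that either $W$ is not essentially self-adjoint on the Schwartz
space, or it has no eigenvalues. Both properties are unchanged by affine
canonical transformations and by multiplication by a nonzero real constant. The
cubic part of $P$ either has a simple real linear factor, or is the cube of a
linear form.

In the first case we may take the factor to be $x$, and the coefficient of
$xy^2$ to be one. A shear of $y$ removes the term $x^2y$. Translations of $x$
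and of $y$ then remove the terms $y^2$ and $xy$. We are left with
\begin{equation}
W=pqp+cp+V(q)=-\partial_x(x\partial_x+ic)+V(x)\;,
\end{equation}
where $c$ is real and $V$ is a real polynomial. Let $\chi$ be smooth, compactly
supported, and equal to one near the origin. Put $\psi_1=\chi\,x^{-ic}$ for
$x>0$, and $\psi_1=0$ for $x<0$. Put $\psi_2=\psi_1$ if $c\ne0$, and
$\psi_2=\chi\log|x|$ if $c=0$. Near the origin the distributions
$(x\partial_x+ic)\psi_j$ are constant. Hence $W\psi_j$ is square integrable, and
both functions lie in the domain of the adjoint. Integration by parts on
$(0,\infty)$ gives
\begin{equation}
\<\psi_1|W\psi_2\>-\<W\psi_1|\psi_2\>=\lim_{x\to0^+}
\big[x(\bar\psi_1\psi_2'-\bar\psi_1'\psi_2)+ic\,\bar\psi_1\psi_2\big]\;.
\end{equation}
The limit is $-ic$ for $c\ne0$, and $1$ for $c=0$. The adjoint is not symmetric,
so $W$ is not essentially self-adjoint.

In the second case we may write $P=\omega y^2+(bx+c)y+V(x)$, with $V$ of degree
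three. If $\omega\ne0$, a shear and a translation of $y$ reduce $W/\omega$ to
$p^2+V_1(q)$, with $V_1$ cubic. At the end of the line where $V_1\to-\infty$,
all solutions of $\psi''=V_1\psi$ are $O(|x|^{-3/4})$, and so are square
integrable there. This is Weyl's limit-circle case, and $W$ is not essentially
self-adjoint \cite{rs2}. If $\omega=0$ and $(b,c)\ne(0,0)$, the eigenvalue
equation is of first order. On each maximal interval where $bx+c\ne0$, its
solutions have modulus proportional to $|bx+c|^{-1/2}$, so no nonzero solution
is square integrable. Finally, if $\omega=b=c=0$, then $W=V(q)$, which has no
eigenvalues because $V$ is a nonconstant polynomial.

\end{document}
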